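\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{clause}[theorem]{}

\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Perv}{Perv}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Sing}{SS}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Exp}{Exp}
\newcommand{\BC}{\mathbb C}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
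\newcommand{\ft}{\mathfrak t}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ABV}{\mathrm{ABV}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title[A family of Langlands classifications]{Stability conditions on Vogan varieties and a family of Langlands classifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an arbitrary reductive $p$-adic group, we attach a classification of complete Langlands parameters to every generic stability condition on the cotangent bundle of a Vogan variety. Each classification partitions the complete parameters into packets. Each packet lies in an ABV-packet and is indexed by the irreducible representations of a component group. The L-packets form one chamber, and their Fourier transforms form the opposite chamber. A discrete L-packet has a counterpart in every chamber, which is an entire ABV-packet. This extends the shape of M\oe glin's elementary packets and generalized Aubert involutions to all groups. We also prove the corresponding Langlands subrepresentation theorem, and match it with the geometry for Iwahori-spherical representations.
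\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Deng, Huang, Xu and Zhao \cite{DHXZ1,DHXZ2} compare real and $p$-adic groups using two structures on spaces of Langlands parameters. One is Lusztig's induction, which is adjoint to the Jacquet functor. The other is microlocal geometry, which defines the ABV-packets \cite{ABV,Vo2,CFMMX}. Their aim is to understand the members of these packets. This is difficult because the packets overlap and their sizes are not read off from a component group.

For a general $p$-adic group, two subsets of an ABV-packet are well understood. One is an L-packet, and the other is the Fourier transform of an L-packet. Each of these two families is a partition, and they correspond to the Langlands classification and its Aubert dual. We show that they are two members of a family of classifications indexed by the chambers of a hyperplane arrangement.

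Here is the setting. Let $G$ be a connected reductive group over a $p$-adic field $F$, and let $\lambda:W_F\to{}^LG$ be an infinitesimal character. Put
\[
\fg_i=\{u\in\fg^\vee\mid \Ad(\lambda(w))u=|w|^iu \text{ for all } w\},\qquad H=Z_{G^\vee}(\lambda),\qquad V=\fg_1 .
\]
The finite set $\Phi(\lambda)$ of $H$-orbits in the Vogan variety $V$ is the set of Langlands parameters with infinitesimal character $\lambda$. The set $\Xi(\lambda)$ of simple objects of $\Perv(V,H)$ is the set of complete parameters. For $C\in\Phi(\lambda)$, let $R_C$ be the centralizer of the parameter, let $A_C=\pi_0(R_C)$, and let $\Lambda_C$ be the closure of the conormal bundle of $C$. The ABV-packet of $C$ is
\[
\Pi^{\ABV}(C)=\{\cF\in\Xi(\lambda)\mid \Lambda_C\subset \Sing(\cF)\}.
\]

Let $\fa$ be the space of rational cocharacters of the center of $H$. Its dimension is often large: it is the rank of $G$ when $G$ is split and $\lambda$ is regular and unramified. It contains an element $h$ that acts by $i$ on $\fg_i$. Through an invariant form, each $\theta\in\fa$ is a stability condition on $T^*V$. We write $d_\theta(C)\ge0$ for Kempf's measure of instability at a generic point of $\Lambda_C$; see \ref{cls:kempf}.

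\subsection{Main results}

We call $\theta$ \emph{generic} if it avoids an explicit finite union of hyperplanes (Definition \ref{def:generic}). Let $\nu_\theta(C)$ be the orthogonal projection of $\theta$ to the Lie algebra of $R_C$.

\begin{theorem}\label{thm:A}
Let $\theta$ be generic. There are a permutation $\sigma_\theta$ of $\Phi(\lambda)$ and a partition
\[
\Xi(\lambda)=\bigsqcup_{C\in\Phi(\lambda)}\Pi_\theta(C),
\]
depending only on the chamber of $\theta$, with the following properties.
\begin{enumerate}
\item The set $\Pi_\theta(C)$ is in bijection with $\Irr(A_C)$.
\item We have $\Pi_\theta(C)\subset\Pi^{\ABV}(\sigma_\theta C)$ and $d_\theta(\sigma_\theta C)=\|\nu_\theta(C)\|$. If a member of $\Pi_\theta(C)$ lies in $\Pi^{\ABV}(C')$ with $C'\ne\sigma_\theta C$, then $d_\theta(C')>\|\nu_\theta(C)\|$.
\item For $\theta$ near $h$, the sets $\Pi_\theta(C)$ are the L-packets. For $\theta$ near $-h$, they are the Fourier transforms of the L-packets on $\fg_{-1}$.
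\end{enumerate}
\end{theorem}

This is proved in Theorem \ref{thm:classification} and Propositions \ref{prop:microlocal} and \ref{prop:chambers}. The role of the $\mathfrak{sl}_2$-triple in a Langlands parameter is taken by a semistable commuting pair $(x,y)\in\fg_1\oplus\fg_{-1}$ in a Levi subalgebra.

When $\nu_\theta(C)=0$ we determine the whole ABV-packet.

\begin{theorem}\label{thm:B}
Let $\theta$ be generic, and suppose $\nu_\theta(C)=0$.
\begin{enumerate}
\item We have $\Pi^{\ABV}(\sigma_\theta C)=\Pi_\theta(C)=\{\cF^\theta_\rho\mid\rho\in\Irr(A_C)\}$. The microlocal multiplicity of $\cF^\theta_\rho$ in this packet is $\dim\rho$.
\item Suppose $R_C$ is finite, and let $j:C\to V$ be the inclusion. There is a permutation $\rho\mapsto\rho'$ of $\Irr(A_C)$ such that $\cF^\theta_\rho$ occurs exactly once in $j_!\cL_{\rho'}[\dim V]$, and does not occur in $j_!\cL[\dim V]$ for any other irreducible equivariant local system $\cL$ on $C$.
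\end{enumerate}
\end{theorem}

The group $R_C$ is finite for every discrete parameter of a semisimple group, and then $\nu_\theta(C)=0$ for all $\theta$. Suppose Vogan's pairing between representations and perverse sheaves is available; see \cite{So} for cases where it is known. Then part (2) says that the representation attached to $\cF^\theta_\rho$ equals, up to sign, the discrete series attached to $(C,\rho')$ plus a combination of properly induced representations. The two therefore have the same character on regular elliptic elements, up to sign. In this sense every chamber gives a partial Aubert dual of the discrete series.

Our third result concerns representations directly. A \emph{weight} assigns real exponents to cuspidal data in any Weyl-equivariant way; see Appendix \ref{sec:weights}. The usual exponents are one example.

\begin{theorem}\label{thm:C}
\begin{enumerate}
\item For every connected reductive $p$-adic group, the Langlands classification remains true when the usual exponents are replaced by an arbitrary weight $\theta$.
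\item Suppose $G$ is split with connected center and $\theta\in\fa$ is generic. On Iwahori-spherical representations, the classification in (1) agrees with that of Theorem \ref{thm:A}.
\end{enumerate}
\end{theorem}

The precise statements are Theorems \ref{thm:langlands} and \ref{thm:match}. Part (1) follows from the classical argument. Part (2) identifies the resulting analogues of tempered representations.

\subsection{Motivation: elementary Arthur packets}\label{subsec:example}

Let $G=\mathrm{SO}_{2n+1}$, and let $C$ be the unramified discrete parameter $S_{a_1}\oplus\dots\oplus S_{a_r}$, where the $a_i$ are distinct and even. An element $\theta\in\fa$ acts on the weight $k$ part of $\BC^{2n}$ by a scalar $\theta_k=-\theta_{-k}$.

Draw $S_{a_i}$ as a string of weight vectors. Give the edge between the weights $k-1$ and $k$ the label
\[
t_{i,k}=\theta_k+\theta_{k+1}+\dots+\theta_{(a_i-1)/2}.
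\]
Let $x$ raise the weight along the edges with positive label. Let $y$ lower the weight along the edges with negative label. Take the coefficients to have absolute value $|2t_{i,k}|^{1/2}$, with signs chosen so that $x,y\in\mathfrak{sp}_{2n}$. Then
\[
[x,y]=0,\qquad [x,x^*]+[y,y^*]=2\theta .
\]
Thus $(x,y)$ is the semistable pair of our theory, and $\sigma_\theta C$ is the orbit of $x$.

If $|\theta_k|$ grows quickly with $k>0$, we can orient each string uniformly and in either direction. We obtain all Arthur parameters whose $i$-th summand is $S_{a_i}\boxtimes S_1$ or $S_1\boxtimes S_{a_i}$. These are M\oe glin's elementary parameters \cite{Mo,Xu}, from which she constructs the other Arthur packets. For them, Theorem \ref{thm:B} is the microlocal counterpart of her description.

There are further chambers even in small rank. For $S_4\oplus S_2$, the signs of $\theta_{3/2}$, $\theta_{3/2}+\theta_{1/2}$ and $\theta_{1/2}$ give six ABV-packets with four members each. Four of the six come from elementary parameters.

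\subsection{Relation to earlier work}

For $\GL_n$, our classifications are those of simple modules over quiver Hecke algebras by convex orders \cite{KR,Ka,McN,TW}. The maps $\sigma_\theta$ are then Lusztig's changes of parametrization, described through stability in \cite{BKT}. No local systems occur in that case. For Hecke algebras of type $B$, a related variation of temperedness with the Hecke parameter is studied in \cite{CK}.

For general groups, the chamber of $h$ is the subject of \cite{KL,Lu}. The relation between Fourier transform and Aubert duality is established in \cite{EM,AO}. Ciubotaru and Okada \cite{CO} use these two opposite classifications to characterize and compute microlocal Arthur packets. For the comparison with endoscopic packets, see also \cite{CHLLRX}.

McGerty and Nevins \cite{MN} introduced the decomposition of categories of equivariant $D$-modules by instability in the cotangent bundle. We use that idea. Our contribution is to determine the strata and their simple objects for Vogan varieties. We also use the hyperk\"ahler rotation familiar from quiver varieties \cite{Na}, and isotropy representations in the manner of \cite{Vo1}.

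Theorems \ref{thm:A} and \ref{thm:B} hold for every Vogan variety and assume no form of the local Langlands correspondence. We do not give a combinatorial formula for $\sigma_\theta$ in general. We prove the comparison in Theorem \ref{thm:C}(2) only in the case stated.

\subsection{Outline of the paper}

In \S\ref{sec:prelim} we collect facts about stability and Lusztig's induction. In \S\ref{sec:pairs} we match semistable commuting pairs with Langlands parameters. Theorems \ref{thm:A} and \ref{thm:B} are proved in \S\ref{sec:sheaves}. Theorem \ref{thm:C} is proved in \S\ref{sec:reps} and Appendix \ref{sec:weights}.

\subsection{General notations}

Reductive groups may be disconnected, and sheaves have complex coefficients. The stabilizer of a point $p$ is $H_p$, with Lie algebra $\fh_p$. A \emph{constituent} of a complex is a composition factor of one of its perverse cohomology sheaves. We write $[\cG:\cF]$ for the total multiplicity of the constituent $\cF$ in $\cG$.

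Let $\gamma$ be a rational cocharacter of $H$. We write $H_\gamma$ for its centralizer and $P_\gamma=H_\gamma U_\gamma$ for the parabolic subgroup on which its weights are nonnegative. For a representation $X$, we write $X^\gamma$, $X^{\gamma\ge0}$ and $X^{\gamma>0}$ for the sums of the zero, nonnegative and positive weight spaces. We say $\gamma$ \emph{attracts} the points of $X^{\gamma\ge0}$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Vogan varieties}

\begin{clause}[The graded Lie algebra]
The Lie algebra $\fg=\bigoplus_{i\in\BZ}\fg_i$ is reductive, and $H$ is reductive with Lie algebra $\fh=\fg_0$ \cite{Vo2,CFMMX}. A \emph{grading element} is an $H$-fixed element of $\fh$ that acts by $i$ on each $\fg_i$. We let $h$ be the one in $[\fg,\fg]$.

Fix a faithful representation of $G^\vee$, with trace form $\pair\cdot\cdot$. This form identifies $\fg_{-1}$ with $V^*$, and it is positive definite on cocharacters. Choose a Hermitian structure on the representation for which $H$ and $\fg$ are stable under the adjoint $u\mapsto u^*$. Then $\fg_i^*=\fg_{-i}$. Let $K\subset H$ be the subgroup of unitary elements. Fix a self-adjoint maximal torus $T\subset H$, with space of rational cocharacters $\ft_\BQ$.

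For $\gamma\in\ft_\BQ$, the pair $(H_\gamma,\fg^\gamma)$ has the same structure. The results of \S\ref{sec:prelim}, \S\ref{subsec:deform} and \S\ref{subsec:tempered} use only this structure, so they also apply to $(H_\gamma,\fg^\gamma)$.
\end{clause}

\begin{clause}[Standard pairs]
A pair $(e,f)\in\fg_1\oplus\fg_{-1}$ is \emph{standard} if $h_e=[e,f]$ satisfies $[h_e,e]=e$ and $[h_e,f]=-f$. By the graded Jacobson--Morozov theorem \cite{Lu}, the map $(e,f)\mapsto He$ is a bijection from $H$-conjugacy classes of standard pairs to $\Phi(\lambda)$. If $C=He$, the stabilizer of $(e,f)$ is the reductive group $R_C$, and $\pi_0(H_e)=A_C$. Hence
\begin{equation}\label{eq:count}
\#\Xi(\lambda)=\sum_{C\in\Phi(\lambda)}\#\Irr(A_C).
\end{equation}
\end{clause}

\subsection{Moment maps and stability}

Put $n=\dim V$ and $X=T^*V=\fg_1\oplus\fg_{-1}$. The complex and real moment maps are
\[
\mu(x,y)=[x,y],\qquad \mu_\BR(x,y)=[x,x^*]+[y,y^*].
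\]
For every $p\in X$ we have $\mu(p)\perp\fh_p$, and the image of $d\mu_p$ is $\fh_p^\perp$. If $\mu(p)$ is $H$-fixed, then $Hp$ is isotropic, so $\dim Hp\le n$.

The variety $\Lambda=\mu^{-1}(0)$ is the union of the $\Lambda_C$, and it has pure dimension $n$. Every orbit in $\Lambda$ has $0$ in its closure. Indeed, for $(e,y)\in\Lambda$, the cocharacter $h_e-h$ fixes $e$ and contracts $y$, and then $h$ contracts $e$.

\begin{clause}[Semistability {\cite{KN,Ki}}]\label{cls:git}
Let $\theta\in\fa$. A point $p\in X$ is \emph{$\theta$-semistable} if $\pair\theta\gamma\ge0$ for every $\gamma$ that attracts $p$. The semistable locus is a union of sets $\{s\neq0\}$, where $s$ is an $H$-semi-invariant polynomial.

An orbit that is closed in the semistable locus is \emph{polystable}. The closure of a semistable orbit contains a polystable orbit. The polystable orbits are exactly those that meet $\mu_\BR^{-1}(2\theta)$, and each meets it in one $K$-orbit. At a point $p$ of that $K$-orbit, $H_p$ is the complexification of $K_p$. For $\theta=0$, polystable means closed.

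We also use the following observation. Suppose $R=H_p$ is self-adjoint, with Lie algebra $\fr$. Then
\begin{equation}\label{eq:open}
Z_H(R)^\circ\longrightarrow\{u\in(\fr^\perp)^R\mid u=u^*\},\qquad g\longmapsto\mu_\BR(gp)
\end{equation}
is a submersion at $1$. This is because its derivative along Hermitian elements $u\in(\fr^\perp)^R$ is given by the positive definite form $2\|u\cdot p\|^2$.
\end{clause}

\begin{lemma}\label{lem:rotation}
The $\theta$-polystable orbits in $\Lambda$ are in bijection with the closed orbits in $\mu^{-1}(\theta)$. Corresponding orbits have conjugate stabilizers.
\end{lemma}

\begin{proof}
The map $\iota(x,y)=\frac1{\sqrt2}(x+y^*,\,x^*-y)$ is a $K$-equivariant involution of $X$. Direct computation gives
\[
2\,\mu\circ\iota=\mu_\BR-\mu+\mu^*,\qquad \mu_\BR\circ\iota=\mu+\mu^*.
\]
So $\iota$ exchanges $\{\mu=0,\ \mu_\BR=2\theta\}$ with $\{\mu=\theta,\ \mu_\BR=0\}$. Now apply \ref{cls:git}.
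\end{proof}

\begin{clause}[Instability {\cite{Ke,Ho}}]\label{cls:kempf}
If $p$ is not semistable, let $d_\theta(p)$ be the supremum of $-\pair\theta\gamma/\|\gamma\|$ over the nonzero $\gamma$ that attract $p$. The supremum is attained, and an optimal $\gamma$ is unique up to conjugacy and positive multiples. The \emph{type} of $p$ is the conjugacy class of the cocharacter $\nu$ such that $-\nu$ is optimal and $\|\nu\|=d_\theta(p)$. A semistable point has type $0$ and $d_\theta(p)=0$.

There are finitely many types, the points of a given type form a constructible set, and each set $\{d_\theta\ge r\}$ is closed. So each $\Lambda_C$ has a generic type, and $d_\theta(C)$ is its norm.
\end{clause}

\subsection{Lusztig's induction and restriction}

For $\gamma\in\ft_\BQ$, consider the maps
\[
V^\gamma\xleftarrow{\ q\ }V^{\gamma\ge0}\xrightarrow{\ i\ }V,\qquad \varpi:H\times_{P_\gamma}V^{\gamma\ge0}\longrightarrow V .
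\]
For $\cG\in D^b(V^\gamma,H_\gamma)$, regard $q^*\cG$ as an $H$-equivariant complex on the source of $\varpi$. Put $\Ind_\gamma\cG=\varpi_*q^*\cG$ and $\Res_\gamma=q_!i^*$. If $\cG$ is simple, then $\Ind_\gamma\cG$ is a direct sum of shifted simple perverse sheaves, by the decomposition theorem.

\begin{lemma}\label{lem:functors}
Let $\gamma,\delta\in\ft_\BQ$.
\begin{enumerate}
\item $\Sing(\Ind_\gamma\cG)\subset H\cdot X^{\gamma\ge0}$.
\item $\Sing(\Res_\gamma\cF)\subset\Sing(\cF)\cap X^\gamma$.
\item $\Res_\delta\Ind_\gamma\cG$ is an iterated extension of complexes $\cT_w$, one for each double coset $P_\delta wP_\gamma$, where $w\in N_H(T)$. Up to shift,
\[
\cT_w=\Ind^{H_\delta}_{w\gamma}\,\Res_\delta^{H_{w\gamma}}(w\cG).
\]
In particular, $\cT_w$ is a shift of $w\cG$ if $w\gamma=\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The complex $q^*\cG$ is constant in the directions $V^{\gamma>0}$. By the estimate for proper direct images \cite[Proposition 5.4.4]{KS}, a point of $\Sing(\Ind_\gamma\cG)$ is conjugate to some $(x,y)$ with $x\in V^{\gamma\ge0}$ and $y\perp V^{\gamma>0}$. Such a pair lies in $X^{\gamma\ge0}$.

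(2) Let $(x,y)$ be a generic point of a component of $\Sing(\Res_\gamma\cF)$. Choose a polynomial $f$ on $V^\gamma$ with $f(x)=0$ and $df_x=y$, such that the vanishing cycles $\phi_f\Res_\gamma\cF$ are nonzero at $x$. Pull $f$ back to $V$ along the weight projection. Hyperbolic localization commutes with vanishing cycles of invariant functions \cite[Theorem 3.3]{Ri}, so $\phi_f\Res_\gamma\cF\cong\Res_\gamma\phi_f\cF$. The support of $\phi_f\cF$ is closed and $\gamma$-stable, so it contains $x$. Hence $(x,y)\in\Sing(\cF)$.

(3) This is the usual Mackey argument; compare \cite{Lu}. Stratify $H/P_\gamma$ by $P_\delta$-orbits. After renaming $w\gamma$ as $\gamma$, the corresponding part of $\varpi^{-1}(V^{\delta\ge0})$ is
\[
P_\delta\times_{P_\delta\cap P_\gamma}(V^{\delta\ge0}\cap V^{\gamma\ge0}).
\]
Its map to $V^\delta$ factors through $H_\delta\times_{H_\delta\cap P_\gamma}(V^\delta\cap V^{\gamma\ge0})$. On the fibers of the first map, the complex is constant along the affine spaces $U_\delta/(U_\delta\cap P_\gamma)$ and $V^{\delta>0}\cap V^{\gamma>0}$. These contribute a shift. Integration along the remaining directions $V^{\delta>0}\cap V^\gamma$ is $\Res_\delta^{H_\gamma}$.
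\end{proof}

\section{Comparison of commuting pairs and Langlands parameters}\label{sec:pairs}

By Lemma \ref{lem:rotation}, we must solve the equation $[x,y]=\theta$. When $\theta$ is a grading element, the solutions are standard pairs. We show that all generic solutions are deformations of these.

\subsection{Deforming standard pairs}\label{subsec:deform}

Let $\fb\subset\fh$ be a complex subspace of $H$-fixed elements that contains a grading element $h'$. Call a closed orbit $Hp\subset\mu^{-1}(\fb)$ \emph{movable} if $\fh_p\perp\fb$.

If $(e,f)\in\mu^{-1}(h')$, then $\operatorname{ad}e$ maps $\fg_0$ onto $\fg_1$ and is injective on $\fg_{-1}$. So $e$ lies in the open orbit of $V$, and $e$ determines $f$. Thus $\mu^{-1}(h')$ is either empty or a single orbit of dimension $n$.

\begin{proposition}\label{prop:deform}
Let $a\in\fb$, and suppose that every closed orbit in $\mu^{-1}(a)$ is movable. Then $\mu^{-1}(a)$ is nonempty if and only if $\mu^{-1}(h')$ is a movable orbit. In that case $\mu^{-1}(a)$ contains exactly one closed orbit. This orbit has dimension $n$, and its stabilizers are conjugate to those of $\mu^{-1}(h')$.
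\end{proposition}

\begin{proof}
Let $\cK=\mu_\BR^{-1}(0)$. The only closed orbit in $\Lambda$ is $\{0\}$, so $\cK\cap\Lambda=\{0\}$. By homogeneity, $\mu|_\cK$ is proper.

\emph{Step 1. Let $p\in\cK$ have a movable orbit, and let $R=H_p$. Then $\cK\cap X^R$ meets $\mu^{-1}(b)$ for every $b\in\fb$.}

The map $\mu$ sends $X^R$ to $(\fr^\perp)^R$, which contains $\fb$. Since $R$ is reductive, this map is a submersion at $p$. So it has a holomorphic section $b\mapsto p(b)\in X^R$ through $p$, defined for $b\in\fb$ near $\mu(p)$. The constructible set $\mu(X^R)\cap\fb$ has an interior point, so it is dense in $\fb$.

For $b$ in this set, choose a vector of least norm in $X^R\cap\mu^{-1}(b)$. This fiber is stable under the self-adjoint group $Z_H(R)^\circ$, and $\mu_\BR$ maps $X^R$ into the Lie algebra of that group. So the chosen vector lies in $\cK$. Properness extends the conclusion to all $b\in\fb$.

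\emph{Step 2. Existence and dimension.}

Let $p\in\cK\cap\mu^{-1}(a)$. By Step 1 there is $q\in\cK\cap\mu^{-1}(h')$ with $H_p\subset H_q$. Since $\dim Hp\le n=\dim Hq$, we get $\fh_p=\fh_q$. So $Hq$ is movable and $\dim Hp=n$.

Conversely, suppose $Hq$ is movable. Then Step 1 gives $p'\in\cK\cap\mu^{-1}(a)$ with $H_q\subset H_{p'}$. Once uniqueness is proved, $p$ and $p'$ are conjugate, and so $H_p=H_q$.

\emph{Step 3. Uniqueness.}

Suppose $\mu^{-1}(a)$ contains two closed orbits. An invariant polynomial separates them, and it also separates their sections from Step 1 near $a$. So the constructible set of $b\in\fb$ whose fiber has at least two closed orbits is dense. We show that this set misses a neighborhood of $h'$.

Let $\bar\mu$ be $\mu$ followed by the orthogonal projection to $\fh_q^\perp$. It is a submersion at $q$. So $\bar\mu^{-1}(\fb)$, which contains $\mu^{-1}(\fb)$, is a manifold of dimension $n+\dim\fb$ near $q$. The map $(g,b)\mapsto g\cdot q(b)$ has that same rank at $(1,h')$. Hence every point of $\mu^{-1}(b)$ close to $q$ is conjugate to $q(b)$.

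By properness, $\cK\cap\mu^{-1}(b)$ is close to $Kq$ when $b$ is close to $h'$. So for such $b$, every closed orbit in $\mu^{-1}(b)$ contains $q(b)$. This is the required contradiction.
\end{proof}

\subsection{The comparison theorem}

A \emph{flat} is a subspace $\fs\subset\ft_\BQ$ cut out by some set of weights of $T$ on $\fg$. For $a\in\fa$, let $a^\fs$ be its orthogonal projection to $\fs$.

\begin{definition}\label{def:generic}
An element $\theta$ of $\fa$, or of $\fa\otimes\BR$, is \emph{generic} if for all flats $\fs,\fs'$,
\[
\theta^\fs=\theta^{\fs'}\quad\Longrightarrow\quad a^\fs=a^{\fs'}\text{ for every }a\in\fa .
\]
A \emph{chamber} is a connected component of the set of generic elements of $\fa\otimes\BR$.
\end{definition}

If $\theta^\fs=\theta^{\fs'}$, then both equal $\theta^{\fs\cap\fs'}$. So it suffices to test pairs $\fs\subset\fs'$ of codimension one. The nongeneric elements therefore form a finite union of hyperplanes.

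\begin{definition}
A rational cocharacter $\nu$ of $H$ is a \emph{$\theta$-index} if the set
\[
O_\nu=\{p\in\Lambda\cap X^\nu\mid p\text{ is $(\theta-\nu)$-semistable for }H_\nu\}
\]
is nonempty.
\end{definition}

Both $\nu$ and $-\nu$ attract the points of $O_\nu$. So a $\theta$-index satisfies
\begin{equation}\label{eq:index}
\pair\theta\nu=\|\nu\|^2 .
\end{equation}

\begin{theorem}\label{thm:pairs}
Let $\theta\in\fa$ be generic. Then $C\mapsto\nu_\theta(C)$ is a bijection from $\Phi(\lambda)$ to the set of conjugacy classes of $\theta$-indices. For $\nu=\nu_\theta(C)$, the set $O_\nu$ is a single $H_\nu$-orbit of dimension $\dim V^\nu$. Its stabilizers are conjugate to $R_C$.
\end{theorem}

\begin{proof}
We use two remarks. First, a maximal torus of the stabilizer of a point of $X$ has a flat as its cocharacter space, once it is conjugated into $T$. Second, suppose this stabilizer $R$ is reductive, and let $\fs$ be the flat. The projection of $a\in\fa$ to $\fr$ is $R$-fixed. So it is central in $\fr$, and it equals $a^\fs$.

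\emph{Step 1.} Let $\nu\in\ft_\BQ$, and let $p\in X^\nu$ satisfy $\mu(p)=\theta-\nu$. Conjugating by $H_\nu$, we obtain a flat $\fs'$ from a maximal torus of $(H_\nu)_p$. This flat contains $\nu$ and is orthogonal to $\theta-\nu$. So
\begin{equation}\label{eq:flat}
\nu=\theta^{\fs'}.
\end{equation}
By Lemma \ref{lem:rotation}, every $\theta$-index in $\ft_\BQ$ is of this form.

\emph{Step 2.} Fix a flat $\fs$ and put $\nu=\theta^\fs$. If a weight $\alpha$ of $\fg$ vanishes on $\nu$, then $\theta^\fs=\theta^{\fs\cap\ker\alpha}$. By genericity, $\alpha(a^\fs)=0$ for all $a\in\fa$. Similarly, if $w\in N_H(T)$ fixes $\nu$, then $\theta^{w\fs}=\theta^\fs$, and so $w$ fixes each $a^\fs$.

Thus every $a^\fs$ centralizes $\fg^\nu$ and is fixed by $H_\nu$. By genericity, $a^\fs$ depends only on $a$ and $\nu$. Let $\fb$ be the complex span of the elements $a-a^\fs$. It is fixed pointwise by $H_\nu$. It contains $\theta-\nu$, and it contains the grading element $h'=h-h^\fs$ of $\fg^\nu$.

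Take a closed $H_\nu$-orbit in $X^\nu\cap\mu^{-1}(\theta-\nu)$, with flat $\fs'$ as in Step 1. By \eqref{eq:flat} and genericity, $\fb\perp\fs'$. For $b\in\fb$, the functional $\pair b\cdot$ is a character of the reductive Lie algebra of the stabilizer. It vanishes on a Cartan subalgebra, so it is zero. Hence the orbit is movable.

Apply Proposition \ref{prop:deform} and Lemma \ref{lem:rotation} to $(H_\nu,\fg^\nu)$. We find that $\nu$ is a $\theta$-index if and only if
\begin{equation}\label{eq:criterion}
\text{there is }(e,f)\in X^\nu\text{ with }[e,f]=h'\text{ and }(\fh_\nu)_{(e,f)}\perp\fb .
\end{equation}
In that case $O_\nu$ contains a unique polystable orbit. It has dimension $\dim V^\nu=\dim(\Lambda\cap X^\nu)$, so it is not in the boundary of another orbit. Therefore it is all of $O_\nu$. Its stabilizers are conjugate to $(H_\nu)_{(e,f)}$.

\emph{Step 3.} Suppose \eqref{eq:criterion} holds. The pair $(e,f)$ is standard, and $\nu$ determines it up to $H_\nu$-conjugacy. Put $C=He$. A maximal torus of $(H_\nu)_{(e,f)}$ contains $\nu$, so it is also maximal in $R_C$. It is orthogonal to $\theta-\nu$. Hence $\nu_\theta(C)=\nu$. In particular $R_C$ fixes $\nu$, so $R_C=(H_\nu)_{(e,f)}$.

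Conversely, let $(e,f)$ be a standard pair, conjugated so that a maximal torus of its stabilizer gives a flat $\fs$. The element $h-h_e$ centralizes $(e,f)$, and $h_e$ is orthogonal to the stabilizer. So $h_e=h-h^\fs$, and $(e,f)$ satisfies \eqref{eq:criterion} for $\nu=\theta^\fs$. The two constructions are inverse to each other.
\end{proof}

\section{Classification of simple perverse sheaves}\label{sec:sheaves}

\subsection{The semistable case}\label{subsec:tempered}

In this subsection we assume that the $\theta$-semistable locus of $\Lambda$ is a single orbit $O=Hp$ of dimension $n$. Its stabilizer $R$ is reductive. A simple object $\cF$ is \emph{$\theta$-tempered} if $O\subset\Sing(\cF)$. The closure of $O$ is $\Lambda_{C'}$ for some orbit $C'$, so the $\theta$-tempered objects form $\Pi^{\ABV}(C')$.

\begin{clause}[The isotropy representation]
Let $D$ be the ring of differential operators on $V$, filtered by order. Since $V$ has finitely many orbits, $\Perv(V,H)$ is equivalent to the category of finitely generated $H$-equivariant $D$-modules \cite[Theorem 11.6.1]{HTT}. We identify the two categories. An element $u\in\fh$ acts through a vector field $\hat u\in D$. Its symbol $\mu_u$ is, up to sign, the component $\pair\mu u$.

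Choose an $H$-stable good filtration on $\cF$. Then every $\mu_u$ annihilates $\gr\cF$. Let $v_1,\dots,v_n$ span a complement of $\fr$ in $\fh$. The functions $\mu_{v_i}$ have independent differentials at $p$, so they generate the ideal of $O$ near $p$. Thus $\gr\cF$ restricts to an equivariant vector bundle on $O$.

Let $m(\cF)$ be its fiber at $p$. This is a representation of $R$. As usual, its class is independent of the filtration and additive in $\cF$. Its dimension is the multiplicity of $\Lambda_{C'}$ in the characteristic cycle of $\cF$. In particular, $\kappa=m(\IC(C'))$ is a character of $R$.
\end{clause}

For a finite-dimensional representation $E$ of $H$, put $\cP_E=D\otimes_{U(\fh)}E$. Then $\Hom(\cP_E,\cF)=\Hom_H(E,\cF)$, so $\cP_E$ is projective. Also $\gr\cP_E$ is a quotient of $\BC[X]\otimes E$. Hence
\begin{equation}\label{eq:upper}
m(\cP_E)\text{ is a quotient of }E|_R .
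\end{equation}

Choose a semi-invariant $s$ with $\Lambda\cap\{s\ne0\}=O$, and let $\chi$ be its weight. Then $\chi|_R=1$.

\begin{lemma}\label{lem:types}
Given $E$ and $\cF$, for all large $N$ we have
\[
\dim\Hom(\cP_{E\otimes\chi^N},\cF)\ \ge\ \dim\Hom_R(E,m(\cF)).
\]
\end{lemma}

\begin{proof}
The $H$-modules $\cF$ and $\gr\cF$ are isomorphic. The direct limit of the spaces $\Hom_H(E\otimes\chi^N,\gr\cF)$ under multiplication by $s$ is $\Hom_H(E,(\gr\cF)[s^{-1}])$. By Frobenius reciprocity, this is the finite-dimensional space $\Hom_R(E,m(\cF))$.
\end{proof}

\begin{theorem}\label{thm:tempered}
The map $\cF\mapsto m(\cF)\otimes\kappa^{-1}$ is a bijection from the set of $\theta$-tempered simple objects to $\Irr(\pi_0R)$.
\end{theorem}

\begin{proof}
\emph{Step 1. The Lie algebra $\fr$ acts on every $m(\cF)$ by $d\kappa$.}

Let $u\in\fr$. Since $\mu_u$ vanishes on $O$, there are polynomials $g,f_i$ with
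\[
g\mu_u=\sum_i f_i\mu_{v_i},\qquad g(p)\ne0 .
\]
We may take them homogeneous of a common degree $d$ in the cotangent variables. Differentiating at $p$, where $d\mu_u=0$, gives $f_i(p)=0$.

Lift $g$ and the $f_i$ to operators $\hat g,\hat f_i$ of order $d$. Then $c=\hat g\hat u-\sum\hat f_i\hat v_i$ has order at most $d$. Let $\bar c$ be its symbol of order $d$. For $z\in\gr\cF$ we have
\[
g\,(u\cdot z)=\sum_i f_i\,(v_i\cdot z)+\bar c\,z .
\]
So $u$ acts on the fiber at $p$ by the scalar $\bar c(p)/g(p)$, which does not depend on $\cF$.

\emph{Step 2. The representations $m(\cF)$, for $\cF$ simple and $\theta$-tempered, are irreducible and pairwise distinct.}

For $\tau\in\Irr R$, let $n_{\cF,\tau}$ be the multiplicity of $\tau$ in $m(\cF)$. Choose $E$ so that the multiplicity $e_\tau$ of $\tau$ in $E|_R$ is positive whenever some $n_{\cF,\tau}$ is positive. By Lemma \ref{lem:types}, for large $N$ the module $\cP_{E\otimes\chi^N}$ maps onto
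\[
\bigoplus_\cF\cF^{\oplus\dim\Hom_R(E,m(\cF))}.
\]
Apply $m$ and use \eqref{eq:upper}. For every $\tau$ we obtain
\[
\sum_{\cF}\sum_{\tau'}n_{\cF,\tau}\,n_{\cF,\tau'}\,e_{\tau'}\ \le\ e_\tau .
\]
If $n_{\cF,\tau}>0$, the term with this $\cF$ and $\tau'=\tau$ is already at least $e_\tau$. So $m(\cF)=\tau$, and $\tau$ occurs for no other $\cF$.

\emph{Step 3. Every $\rho\in\Irr(\pi_0R)$ occurs.}

Let $\mathbf D$ be the Rees algebra of $D$, with parameter $\hbar$. Let $\mathbf M$ be the Rees module of $\IC(C')$. Let $\fm\subset\mathbf D$ be the maximal ideal that contains $\hbar$ and corresponds to $p$. It is generated by a centralizing sequence, so it has the Artin--Rees property \cite[\S4.2]{MR}. Hence the $\fm$-adic completion $\widehat{\mathbf M}$ is $\hbar$-torsion free and $\hbar$-adically complete. The pair $(\fh,R)$ acts continuously on it.

The quotient $\widehat{\mathbf M}/\hbar$ is the space of formal sections at $p$ of the line bundle on $H/R$ with fiber $\kappa$. Its continuous dual is $U(\fh)\otimes_{U(\fr)}\kappa^{-1}$. This is a projective $(\fh,R)$-module, because $R$ is reductive. Therefore each surjection $\widehat{\mathbf M}/\hbar^{k+1}\to\widehat{\mathbf M}/\hbar^k$ splits equivariantly.

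Choose $E$ with a nonzero $R$-map $E\to\kappa\otimes\rho$. By Frobenius reciprocity it comes from an $(\fh,R)$-map $E\to(\widehat{\mathbf M}/\hbar)\otimes\rho$, where $\fh$ acts trivially on $\rho$. The splittings lift this to an $(\fh,R)$-map $E\to\widehat{\mathbf M}\otimes\rho$.

The resulting map $\mathbf D\otimes E\to\widehat{\mathbf M}\otimes\rho$ kills the elements $\hbar\hat u\otimes z-\hbar\otimes uz$, for $u\in\fh$ and $z\in E$. Its target is $\hbar$-torsion free, so it factors through the Rees module of $\cP_E$. Reducing modulo $\fm$ gives a nonzero $R$-map $m(\cP_E)\to\kappa\otimes\rho$. By additivity and Step 2, some composition factor $\cF$ of $\cP_E$ has $m(\cF)=\kappa\otimes\rho$.
\end{proof}

\subsection{The general case}

From now on $\theta\in\fa$ is generic. A \emph{$\theta$-datum} is a pair $(\nu,\cG)$, where $\nu\in\ft_\BQ$ is a $\theta$-index and $\cG\in\Perv(V^\nu,H_\nu)$ is simple and $(\theta-\nu)$-tempered.

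By Theorems \ref{thm:pairs} and \ref{thm:tempered}, the conjugacy classes of $\theta$-data with $\nu=\nu_\theta(C)$ are in bijection with $\Irr(A_C)$. The canonical labels are representations of the component group of a point of $O_\nu$. We identify that group with $A_C$ by choosing a conjugating element.

\begin{lemma}\label{lem:triangular}
Let $(\nu_1,\cG_1)$ and $(\nu_2,\cG_2)$ be $\theta$-data. If $\cG_2$ is a constituent of $\Res_{-\nu_2}\Ind_{-\nu_1}\cG_1$, then $\|\nu_1\|\le\|\nu_2\|$, with equality only if the two data are conjugate. Moreover,
\[
[\Res_{-\nu_1}\Ind_{-\nu_1}\cG_1:\cG_1]=1 .
\]
\end{lemma}

\begin{proof}
Suppose $\cG_2$ is a constituent of the term $\cT_w$ in Lemma \ref{lem:functors}(3). By Lemma \ref{lem:functors}(1), some point of $O_{\nu_2}$ is attracted by $-w\nu_1$. Semistability and \eqref{eq:index} give
\[
0\le\pair{\theta-\nu_2}{-w\nu_1}=\pair{\nu_2}{w\nu_1}-\|\nu_1\|^2 .
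\]
So $\|\nu_1\|\le\|\nu_2\|$, and equality forces $w\nu_1=\nu_2$. At most one double coset satisfies this last condition, and its term is a shift of $w\cG_1$. Both assertions follow.
\end{proof}

\begin{theorem}\label{thm:classification}
For each $\theta$-datum $(\nu,\cG)$, there is a unique simple constituent $\cF(\nu,\cG)$ of $\Ind_{-\nu}\cG$ such that $\cG$ is a constituent of $\Res_{-\nu}\cF(\nu,\cG)$. The map $(\nu,\cG)\mapsto\cF(\nu,\cG)$ is a bijection from the conjugacy classes of $\theta$-data to $\Xi(\lambda)$.
\end{theorem}

\begin{proof}
The complex $\Ind_{-\nu}\cG$ is a direct sum of shifted simple objects. So the first assertion follows from the multiplicity one statement in Lemma \ref{lem:triangular}.

Suppose $\cF(\nu_1,\cG_1)=\cF(\nu_2,\cG_2)$. Then $\cG_2$ is a constituent of $\Res_{-\nu_2}\Ind_{-\nu_1}\cG_1$, and the same holds with the indices exchanged. By Lemma \ref{lem:triangular} the data are conjugate, so the map is injective. The number of conjugacy classes of $\theta$-data is $\sum_C\#\Irr(A_C)$. By \eqref{eq:count}, the map is bijective.
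\end{proof}

Define $\Pi_\theta(C)$ to be the set of all $\cF(\nu,\cG)$ with $\nu$ conjugate to $\nu_\theta(C)$. This gives the partition in Theorem \ref{thm:A} and proves part (1) of that theorem. The next proposition proves part (2).

\begin{proposition}\label{prop:microlocal}
There is a unique permutation $\sigma_\theta$ of $\Phi(\lambda)$ such that $\Lambda_{\sigma_\theta C}$ has generic type $\nu_\theta(C)$. If $\cF\in\Pi_\theta(C)$, then $\Lambda_{\sigma_\theta C}\subset\Sing(\cF)$. Every other $\Lambda_{C'}$ contained in $\Sing(\cF)$ satisfies $d_\theta(C')>\|\nu_\theta(C)\|$.
\end{proposition}

\begin{proof}
Let $\cF=\cF(\nu,\cG)$. By Lemma \ref{lem:functors}(1), each point of $\Sing(\cF)$ is attracted by a conjugate of $-\nu$. By \eqref{eq:index} it has $d_\theta\ge\|\nu\|$, and it has type $\nu$ if equality holds.

By Lemma \ref{lem:functors}(2), $O_\nu\subset\Sing(\cF)$. Choose $p\in O_\nu$ with $\mu_\BR(p)=2(\theta-\nu)$. Let $\gamma$ attract $p$. Conjugating by $P_\gamma$, we may assume that $\gamma$ is Hermitian. Then $\pair{\mu_\BR(p)}\gamma\ge0$, and so
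\[
-\pair\theta\gamma\le-\pair\nu\gamma\le\|\nu\|\,\|\gamma\| .
\]
Thus $d_\theta(p)=\|\nu\|$. By semicontinuity, a component of $\Sing(\cF)$ through $p$ has generic type $\nu$.

So every $\theta$-index is the generic type of some $\Lambda_{C'}$. By Theorem \ref{thm:pairs}, there are as many conjugacy classes of indices as orbits. Hence each class occurs for exactly one $C'$, and the proposition follows.
\end{proof}

Theorem \ref{thm:B}(1) is now the case $\nu=0$ of Theorems \ref{thm:pairs} and \ref{thm:tempered}.

\subsection{Dependence on the chamber}

\begin{proposition}\label{prop:chambers}
The sets $\Pi_\theta(C)$ and the permutation $\sigma_\theta$ depend only on the chamber of $\theta$. Theorem \ref{thm:A}(3) holds.
\end{proposition}

\begin{proof}
Fix $C$ and its flat $\fs$, and let $\nu=\theta^\fs$ vary with $\theta$ in a chamber. The groups $H_\nu$ and $P_{-\nu}$ and the spaces $V^\nu$ and $V^{-\nu\ge0}$ do not change.

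For real $\theta$ in the chamber, the proof of Theorem \ref{thm:pairs} shows that the solutions of $\mu_\BR=2(\theta-\nu)$ in $\Lambda\cap X^\nu$ form one orbit of $K\cap H_\nu$. By \eqref{eq:open}, the $H_\nu$-orbit containing them is locally constant in $\theta$. Hence $O_\nu$ and $\Pi_\theta(C)$ are constant on the chamber.

The components of $\Sing(\cF(\nu,\cG))$ through $O_\nu$ lie in $\Lambda_{\sigma_\theta C}$, by the proof of Proposition \ref{prop:microlocal}. So $\sigma_\theta C$ is constant too.

Now let $\theta$ be near $h$. Choose the standard pair of $C$ with $f=e^*$. Then $\mu_\BR(\sqrt2e,0)=2h_e$, and $\theta-\nu$ is near $h_e$. By \eqref{eq:open}, $O_\nu$ is the orbit of $(e,0)$. So every member of $\Pi_\theta(C)$ has $e$ in its support.

Since $-\nu$ is near $h_e-h$, the space $V^{-\nu\ge0}$ lies in the part of $V$ where $h_e$ has weights at least $1$. By $\mathfrak{sl}_2$-theory, that part is the closure of $P_{h_e}e$. So every member of $\Pi_\theta(C)$ is supported on $\overline C$. Therefore $\Pi_\theta(C)$ is the L-packet of $C$.

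Finally, Proposition \ref{prop:microlocal} describes the partition in terms of singular supports alone. Fourier transform preserves singular supports, up to a change of sign that does not affect types. The opposite grading of $\fg$ has grading element $-h$. This gives the assertion for $\theta$ near $-h$.
\end{proof}

\subsection{Discrete parameters}

\begin{proof}[Proof of Theorem \ref{thm:B}(2)]
Since $R=R_C$ is finite, we have $h=h_e$. So $C\cong H/R$ is open and affine, and $C\times\{0\}$ is the $h$-semistable locus of $\Lambda$. The perverse sheaf $\mathcal J_\tau=j_!\cL_\tau[n]$ is the projective cover of $\IC(C,\tau)$. We must show that
\[
c_{\rho,\tau}=[\mathcal J_\tau:\cF^\theta_\rho]
\]
is a permutation matrix.

\emph{An upper bound.} There is a representation $E$ of $H$ whose restriction to $R$ is $k>0$ times the regular representation. For example, embed $H\subset\GL_N\subset\GL_{N+1}$, and take the irreducible representation of highest weight $(\#R-1)(N,N-1,\dots,0)$. By Weyl's formula, its character vanishes on $R\smallsetminus\{1\}$.

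Twisting $E$ by a character preserves this property. By Lemma \ref{lem:types} for the stability condition $h$, we may therefore assume that $\cP_E$ contains each $\mathcal J_\tau$ at least $k\dim\tau$ times as a summand. Now apply \eqref{eq:upper} for the stability condition $\theta$. We obtain
\begin{equation}\label{eq:rows}
\sum_\tau c_{\rho,\tau}\dim\tau\le\dim\rho\qquad\text{for every }\rho .
\end{equation}

\emph{The matrix is nonsingular.} Let $\gamma\ne0$. Then $\Res_\gamma\mathcal J_\tau$ has class zero in the Grothendieck group. Indeed, its stalk at $x$ is the compactly supported cohomology of a local system on $C\cap(x+V^{\gamma>0})$. The cocharacter $\gamma$ acts on this variety without fixed points, and it commutes with $(H_\gamma)_x$. So the Gysin sequence shows that the stalk is zero as a virtual representation of the component group.

Suppose a nonzero linear combination of the classes $[\mathcal J_\tau]$ involves no $\cF^\theta_\rho$. Among the simple objects that it involves, choose $\cF(\nu,\cG)$ with $\|\nu\|$ minimal. Then $\nu\neq0$. By Lemma \ref{lem:triangular}, $\cG$ occurs once in $\Res_{-\nu}\cF(\nu,\cG)$, and it does not occur in the restriction of any other simple object involved. So the combination has nonzero restriction, which is a contradiction.

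Since $(c_{\rho,\tau})$ is nonsingular, there is a permutation $\rho\mapsto\rho'$ with $c_{\rho,\rho'}\ge1$ for all $\rho$. Summing \eqref{eq:rows} over $\rho$ shows that these entries equal $1$ and all other entries vanish.
\end{proof}

\section{Comparison with Iwahori-spherical representations}\label{sec:reps}

\subsection{The setup}

Let $G$ be split with connected center, with Borel subgroup $B$ and Weyl group $W$. Let $q$ be the order of the residue field. Let $T$ be the dual torus. An element $s\in T$ corresponds to an unramified character $\chi_s$, normalized so that $q^\rho$ corresponds to $\delta_B^{1/2}$. Here $\rho$ is the half sum of the positive roots of $G$.

The group $H=Z_{G^\vee}(s)$ is connected, and $V=\{x\mid\Ad(s)x=qx\}$. Let $\Irr_s(G)$ be the set of irreducible subquotients of $i_B(\chi_s)$. Parabolic induction $i_P$ and the Jacquet functor $r_P$ are normalized.

We use the following form of the Deligne--Langlands classification, in which the Steinberg representation corresponds to the open orbit. It applies also to Levi subgroups of $G$.

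\begin{theorem}[{\cite{KL}, \cite[\S8.6]{CG}, \cite{Lu}, \cite{EM}}]\label{thm:KL}
There is a bijection $\pi\mapsto\cF_\pi$ from $\Irr_s(G)$ to the set of constituents of the complexes $\Ind_\gamma\BC$, for $\gamma\in\ft_\BQ$ regular. If $w\in W$ and $w\gamma$ is dominant, then
\[
[r_B(\pi):\chi_{ws}]=[\Ind_\gamma\BC:\cF_\pi].
\]
The semisimplifications of the modules $r_B(\pi)$ are linearly independent.
\end{theorem}

\subsection{The comparison theorem}

An element $\theta\in\fa$ defines a weight in the sense of Appendix \ref{sec:weights}, by the rule $\chi_{ws}\mapsto w\theta$.

\begin{theorem}\label{thm:match}
Let $\theta\in\fa$ be generic, let $\pi\in\Irr_s(G)$, and write $\cF_\pi=\cF(\nu,\cG)$. Conjugate $s$, $\theta$ and $(\nu,\cG)$ by $W$ so that $\nu$ is antidominant. Let $P=MU$ be the standard parabolic subgroup with $M^\vee=Z_{G^\vee}(\nu)$. Then $\cG=\cF_\tau$ for some $\tau\in\Irr_s(M)$, and $(P,\tau)$ is the $\theta$-Langlands datum of $\pi$.
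\end{theorem}

\begin{proof}
The sheaf $\cG$ is a constituent of $\Res_{-\nu}\Ind_\gamma\BC$ for some regular $\gamma$. By Lemma \ref{lem:functors}(3), it is a constituent of some $\Ind^{H_\nu}_{w\gamma}\BC$. So $\cG=\cF_\tau$ for some $\tau$.

We check that $(P,\tau)$ is a $\theta$-Langlands datum. Suppose $\chi_{ws}$ occurs in the Jacquet module of $\tau$, with $w\in W_M$. By Theorem \ref{thm:KL} and Lemma \ref{lem:functors}(1), some point of $O_\nu$ is attracted by every $\gamma$ for which $w\gamma$ is $M$-dominant. So $w(\theta-\nu)$ pairs nonnegatively with all $M$-dominant cocharacters. Thus $w\theta-\nu$ lies in the cone spanned by the positive roots of $M$. This is the required condition, with $\nu(\tau)=\nu$.

Next, for all $\tau'\in\Irr_s(M)$ we have
\[
[r_P(\pi):\tau']=[\Ind_{-\nu}\cF_{\tau'}:\cF_\pi].
\]
To see this, multiply either side by $[r_{B\cap M}(\tau'):\chi_{ws}]$, with $w\in W_M$, and sum over $\tau'$. By transitivity of Jacquet functors and of Lusztig's induction, both sums equal $[r_B(\pi):\chi_{ws}]$. Linear independence gives the identity. In particular, $\tau$ is a constituent of $r_P(\pi)$.

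By Theorem \ref{thm:classification}, the map $\pi\mapsto(P,\tau)$ is injective. By Theorem \ref{thm:langlands}, its source and the set of $\theta$-Langlands data have the same finite size, so it is bijective. Let $(P_\pi,\tau_\pi)$ be the $\theta$-Langlands datum of $\pi$. The last part of Theorem \ref{thm:langlands} gives $\|\nu(\tau)\|\le\|\nu(\tau_\pi)\|$. The two sides have the same sum over all $\pi$, so equality holds for each $\pi$. Hence $(P,\tau)=(P_\pi,\tau_\pi)$.
\end{proof}

\appendix

\section{The Langlands classification for an arbitrary weight}\label{sec:weights}

\subsection{The setup}

Let $G$ be any connected reductive $p$-adic group. Fix a minimal parabolic subgroup with a Levi factor $M_0$, and let $W$ be the Weyl group. For a Levi subgroup $M\supset M_0$, put $\fa_M^*=X^*(M)_F\otimes\BR$. Give $\fa_{M_0}^*$ a $W$-invariant inner product. For standard $M$, let $\mathcal C_M$ be the closed cone spanned by the positive roots of $M$.

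Fix a conjugacy class of cuspidal pairs. A \emph{weight} $\theta$ assigns an element $\theta(L,\sigma)\in\fa_L^*$ to each pair $(L,\sigma)$ in the class with $L\supset M_0$, in such a way that
\[
\theta(wL,w\sigma)=w\,\theta(L,\sigma).
\]

Let $\tau$ be a representation of finite length of a standard Levi subgroup $M$, with cuspidal support in the fixed class. Let $\Exp(\tau)$ be the multiset of all $\theta(L,\sigma)$, where $L\subset M$ is standard and $\sigma$ runs over the cuspidal constituents of the Jacquet module of $\tau$ at $L$.

If $\tau$ is irreducible, these exponents have a common projection $\nu(\tau)$ to $\fa_M^*$. A \emph{$\theta$-Langlands datum} is a pair $(P,\tau)$, with $P=MU$ standard and $\tau$ irreducible, such that
\[
\Exp(\tau)\subset\nu(\tau)+\mathcal C_M,\qquad \pair{\nu(\tau)}\alpha<0\ \text{ for every root $\alpha$ in }U .
\]
For the weight given by the real parts of central characters, the first condition is Casselman's criterion for $\tau$ to be essentially tempered.

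\subsection{The classification}

The proof below is Langlands' argument in the form used in \cite{Ev}. It needs only the equivariance of $\theta$.

\begin{theorem}\label{thm:langlands}
For each $\theta$-Langlands datum $(P,\tau)$, the representation $i_P(\tau)$ has a unique irreducible subrepresentation $\pi$, and $\pi$ has multiplicity one in it. Every irreducible representation with the fixed cuspidal support arises from exactly one datum.

If $(P',\tau')$ is a datum and $\tau'$ is a constituent of $r_{P'}(\pi)$, then $\|\nu(\tau')\|\le\|\nu(\tau)\|$. Equality holds only for $(P',\tau')=(P,\tau)$.
\end{theorem}

\begin{proof}
Every $\xi\in\fa_{M_0}^*$ is uniquely an orthogonal sum $\xi^++\xi^-$, with $\xi^+\in\mathcal C_G$ and $\xi^-$ antidominant. The point $\xi^+$ is the unique point of $\mathcal C_G$ nearest to $\xi$. For a datum $(P,\tau)$, every $\xi\in\Exp(\tau)$ has $\xi^-=\nu(\tau)$.

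\emph{Existence.} Let $\pi$ be irreducible. Choose $\xi=\theta(L,\sigma)$ in $\Exp(\pi)$ with $\|\xi^-\|$ maximal, and put $\nu=\xi^-$. Let $P=MU$ be given by the simple roots orthogonal to $\nu$. Then $\xi^+\in\mathcal C_M$. A simple root outside $M$ pairs negatively with $\xi$, so $L\subset M$.

The part of $r_P(\pi)$ with cuspidal support $(L,\sigma)$ is a nonzero direct summand. Let $\tau$ be an irreducible quotient of it. Then $\pi\hookrightarrow i_P(\tau)$ and $\nu(\tau)=\nu$. For $\eta\in\Exp(\tau)$ we have
\[
\pair{\eta^-}\nu\ge\pair\eta\nu=\|\nu\|^2,\qquad \|\eta^-\|\le\|\nu\| .
\]
So $\eta^-=\nu$ and $\eta^+\in\mathcal C_M$. Thus $(P,\tau)$ is a datum.

\emph{Uniqueness.} Let $(P,\tau)$ be any datum, and put $\nu=\nu(\tau)$. By the geometric lemma \cite{BZ}, $\Exp(i_P\tau)$ consists of $\Exp(\tau)$ together with elements $w\eta$. Here $\eta\in\Exp(\tau)$, and $w\ne1$ keeps the positive roots of $M$ positive. We have
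\[
w\eta-\nu=w(\eta-\nu)+(w\nu-\nu)\in\mathcal C_G .
\]
Since $w\nu\ne\nu$, this element pairs negatively with $\nu$. So it is not the point of $\mathcal C_G$ nearest to $w\eta$, and $\|(w\eta)^-\|<\|\nu\|$.

Hence the exponents of $i_P(\tau)$ at maximal distance from $\mathcal C_G$ are exactly those of $\tau$, with multiplicities. By Frobenius reciprocity, the Jacquet module of every nonzero subrepresentation maps onto $\tau$. So there is a unique irreducible subrepresentation $\pi$, and it has multiplicity one.

If $(P',\tau')$ is as in the statement, then $\Exp(\tau')\subset\Exp(\pi)$. This gives the inequality. In the case of equality, $\nu(\tau')=\nu$, so $P'=P$. Then $\tau'\cong\tau$, because $\tau$ already accounts for all exponents of $r_P(\pi)$ at maximal distance. In particular, $\pi$ determines its datum.
\end{proof}

\end{document}
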